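\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Pm}{\mathcal P_m}
\newcommand{\Naf}{N_{\mathrm{af}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The lowest dimension of flat manifolds collapsing to a flat orbifold}
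\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, up to an exponentially small relative error, the least number $N(n)$ such that every closed flat $n$-orbifold is a Gromov-Hausdorff limit of closed flat manifolds of dimension at most $N(n)$. The answer is an explicit sum over primes, which is asymptotic to $n^{3/2}2^n/(\sqrt{8\pi}\log n)$ for almost all $n$. A Euclidean simplex attains the bound, even if the collapsing manifolds are only required to be almost flat. We also estimate the lowest dimension for each individual flat orbifold, from above and from below.
\end{abstract}
\maketitle

\section{Introduction}
Once a singular space is known to be a limit of smooth manifolds that satisfy a curvature condition, one may ask how many dimensions must be collapsed in order to reach it. In this paper, we answer this question asymptotically for flat orbifolds.

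Bettiol, Derdzinski, and Piccione~\cite[Thm.~A]{BDP} proved that the compact Gromov-Hausdorff limits of closed flat manifolds of bounded dimension are exactly the closed flat orbifolds; the limits of a given flat manifold were later described in~\cite{BDMP}. They asked how to find the \emph{lowest dimension} $N(\Orb)$ of a sequence of closed flat manifolds converging to a given closed flat orbifold $\Orb$, and also whether their results extend to almost flat manifolds. Accordingly, let $\Naf(\Orb)\leq N(\Orb)$ be the lowest dimension of a sequence of closed Riemannian manifolds $M_i$ that converges to $\Orb$ and has $\sup|\sec_{M_i}|\to0$. Let $N(n)$ be the maximum of $N(\Orb)$ over all closed flat $n$-orbifolds.

The proof in~\cite{BDP} resolves $\Orb$ by means of a flat manifold with the same holonomy group $H$, supplied by Auslander and Kuranishi~\cite{AK}. Their construction has dimension greater than $|H|$ unless $H$ is cyclic, and $|H|$ can be as large as $2^nn!$. The resulting estimate is $N(n)\leq e^{O(n\log n)}$. We are not aware of a published exponential upper bound, or of a published superpolynomial lower bound.

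For an odd prime $p\leq m$, set
\begin{equation*}
d(m,p)=\begin{cases}
\dbinom mp\dbinom{p-1}{2}\dfrac{m-2p+3}{m-p+3},&\text{if }2p\leq m+2,\\[3mm]
\dbinom mp\dfrac{(p-1)(2p-m-2)}{m-p+2},&\text{if }2p\geq m+3,
\end{cases}
\qquad\text{and}\qquad F(m)=\sum_{\substack{3\leq p\leq m\\ p\text{ prime}}}d(m,p).
\end{equation*}
Throughout, $\theta=1.999$. The letter $C$ stands for absolute constants, and the constants implied by $O(\cdot)$ are also absolute. Our main result is the optimal quantitative form of the realization statement in \cite[Thm.~A]{BDP}:

\begin{mainthm}\label{thm:A}
Every closed flat $n$-orbifold is the Gromov-Hausdorff limit of closed flat manifolds of dimension at most $F(n+1)+C\theta^n$. On the other hand, the Euclidean Coxeter simplex $\Sigma^n$ of type $\widetilde A_n$ has $\Naf(\Sigma^n)\geq F(n+1)-C\theta^n$. In particular,
\begin{equation*}
N(n)=F(n+1)+O(\theta^n).
\end{equation*}
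\end{mainthm}

The error term is exponentially smaller than the main term. Indeed, $F(m)$ is governed by the primes close to $m/2$, and known results on primes in short intervals give the following:

\begin{maincor}\label{cor:B}
For all $n\geq2$, we have $2^ne^{-Cn^{1/20}}\leq N(n)\leq Cn^{3/2}2^n/\log n$. As $n\to\infty$ in a set of integers of density one,
\begin{equation*}
N(n)\sim\frac{1}{\sqrt{8\pi}}\,\frac{n^{3/2}\,2^n}{\log n}.
\end{equation*}
\end{maincor}

Removing the exceptional set would imply a bound on prime gaps stronger than the one Cram\'er derived from the Riemann Hypothesis, see Remark~\ref{rem:gaps}.

The exponential growth is caused entirely by alternating groups. Recall that a \emph{section} of a group is a quotient of one of its subgroups.

\begin{mainthm}\label{thm:C}
Let $\Orb$ be a closed flat $n$-orbifold, and let $a$ be the largest integer such that the alternating group $A_a$ is a section of its holonomy group. Then
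\begin{equation*}
F(a)-C\theta^a\leq\Naf(\Orb)\leq N(\Orb)\leq Cn\,F(a)+e^{C\log^2(2n)}.
\end{equation*}
If $a\geq 2n/3$, then both $\Naf(\Orb)$ and $N(\Orb)$ are equal to $F(a)+O(\theta^a)$.
\end{mainthm}

The term $e^{C\log^2(2n)}$ cannot be replaced by $e^{o(\log^2n)}$, see Example~\ref{exa:GL}.

A related problem is to find the lowest dimension of a flat, or almost flat, manifold with prescribed holonomy group. It is the first problem in the list of Szczepa\'nski~\cite{Sz}, who singles out the symmetric groups as a case in which very little is known. Our proofs also give an asymptotic formula in this case:

\begin{maincor}\label{cor:D}
The lowest dimension of a closed flat manifold, or of an infranilmanifold, with holonomy group $S_m$ or $A_m$ is $F(m)+O(\theta^m)$.
\end{maincor}

The closest earlier work is that of Plesken~\cite{Pl}, who solved the latter problem for flat manifolds with holonomy $\mathsf{PSL}(2,p)$. We take from it, and from Hiss and Szczepa\'nski~\cite{HS}, the method of treating one prime at a time by means of principal blocks and Brauer trees. Two further difficulties arise here. First, the holonomy group of a manifold collapsing to $\Orb$ is not prescribed: it is an unknown extension of that of $\Orb$. Second, for the primes $p\leq m/2$, which produce the leading term in Corollary~\ref{cor:B}, the Sylow subgroups of $S_m$ are not cyclic. The upper bounds for arbitrary orbifolds use the classification of finite simple groups, while the lower bounds and Corollary~\ref{cor:D} do not. Our results are asymptotic, and we do not determine the exact value of $N(n)$.

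The plan of the paper is the following. Section~\ref{sec:prelim} collects facts on flat orbifolds and free actions on tori. In Section~\ref{sec:seq}, we relate the holonomy of a limit to the fundamental groups of the collapsing manifolds. Section~\ref{sec:sym} contains the representation theory needed for the lower bounds, which are proved in Section~\ref{sec:lower}. Flat resolutions are constructed in Section~\ref{sec:upper}, and the main results are assembled in Section~\ref{sec:proofs}. The sum $F(m)$ is estimated in Appendix~\ref{app}.

\section{Flat orbifolds and free actions on tori}\label{sec:prelim}
In this section, we fix notation and reduce upper bounds on $N(\Orb)$ to a question about finite groups.

\subsection{Conventions}
Manifolds and orbifolds are connected. We write $\Z_p$ for the $p$-adic integers. Modules are finitely generated, and a \emph{lattice} is a module that is free over $\Z$ or $\Z_p$. Let $\Pm$ be the set of odd primes $p$ with $|m-2p|\leq m/25$. Such primes satisfy $|m-2p|\leq p/12$. The inequality $\binom mj\leq2^me^{-(m-2j)^2/2m}$ gives
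\begin{equation}\label{eq:tail}
m^3\binom mj=O(\theta^m)\qquad\text{if }|m-2j|\geq m/25.
\end{equation}
Since $d(m,p)\leq m^2\binom mp$, it follows that
\begin{equation}\label{eq:window}
F(m)\leq m^22^m\qquad\text{and}\qquad F(m)=\sum_{p\in\Pm}d(m,p)+O(\theta^m).
\end{equation}

\subsection{Flat orbifolds}
A closed flat $n$-orbifold is a quotient $\Orb=\R^n/\Pi$ by a crystallographic group. The linear parts of the elements of $\Pi$ form the holonomy group $H_\Orb$, which is conjugate to a finite subgroup of $\GL(n,\Z)$. It acts isometrically on a flat torus $T^n$ with $T^n/H_\Orb=\Orb$, see~\cite[\S2]{BDP}. The underlying metric space determines the Riemannian orbifold structure~\cite{La}, and hence determines $\Pi$ and $H_\Orb$.

The simplex $\Sigma^n=\{x\in\R^{n+1}:\sum x_i=0,\ x_0\geq\dots\geq x_n\geq x_0-1\}$ is the orbit space of the affine Weyl group of type $\widetilde A_n$. Its holonomy group is $S_{n+1}$.

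\subsection{Free actions on tori}
For a finite group $G$, let $t(G)$ be the lowest dimension of a flat torus with a free isometric $G$-action. Let $L$ be a $\Z G$-lattice. A class in $H^2(G,L)\cong H^1(G,(L\otimes\R)/L)$ defines an affine action on the torus $(L\otimes\R)/L$, which preserves some flat metric. A subgroup has a fixed point exactly when the class restricts to zero on it, cf.~\cite[Ch.~III]{Ch}.

Call $L$ \emph{$p$-special} if some class in $H^2(G,L)$ restricts nontrivially to every subgroup of order $p$. If $L_p$ is $p$-special for each prime $p$ dividing $|G|$, then taking the direct sum shows that
\begin{equation}\label{eq:special}
t(G)\leq\sum_p\rk L_p.
\end{equation}
Classes are produced by induction from a subgroup $Y\subset G$. The Shapiro isomorphism $H^2(G,\Ind_Y^GJ)\cong H^2(Y,J)$ factors through restriction to $Y$. Thus, if a class of $Y$ is nonzero on some subgroup, then the corresponding class of $G$ is nonzero on all $G$-conjugates of that subgroup.

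\begin{lemma}\label{lem:t}
The function $t$ does not increase on passing to subgroups. Moreover, for finite groups $G$, $G'$, and $S\subset S_k$,
\begin{equation*}
t(G)\leq|G|^2,\qquad t(G\times G')\leq t(G)+t(G'),\qquad t(G\wr S)\leq k\,t(G)+t(S).
\end{equation*}
\end{lemma}

\begin{proof}
For the first inequality, take the sum of the lattices $\Ind_Y^G\Z$ over all subgroups $Y$ of prime order, with the classes induced by generators of $H^2(Y,\Z)$. If $G$ and $S$ act freely on $T$ and $T'$, then $G\wr S$ acts freely on $T\times\dots\times T\times T'$. The remaining claims are clear.
\end{proof}

The following is the construction in \cite[Prop.~3.3]{BDP}.

\begin{proposition}\label{prop:resolve}
Every closed flat $n$-orbifold satisfies $N(\Orb)\leq n+t(H_\Orb)$.
\end{proposition}

\begin{proof}
If $H_\Orb$ acts freely on a flat torus $T$, then $(T^n\times T)/H_\Orb$ is a closed flat manifold. It converges to $T^n/H_\Orb$ when the metric of $T$ is scaled to zero.
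\end{proof}

\section{Sequences of almost flat manifolds}\label{sec:seq}
In this section, we reduce lower bounds on $\Naf(\Orb)$ to group theory. For flat manifolds, the next statement follows from \cite[Prop.~3.2]{BDP}, whose proof we adapt.

\begin{proposition}\label{prop:onto}
Let $\Orb$ be a closed flat orbifold. Then there is a finitely generated, torsion-free, virtually nilpotent group of Hirsch length $\Naf(\Orb)$ that maps onto $H_\Orb$.
\end{proposition}

\begin{proof}
Let $M_i$ be closed $h$-manifolds that converge to $\Orb$, with $\sup|\sec_{M_i}|\to0$ and $h=\Naf(\Orb)$. By the theorem of Gromov and Ruh~\cite{Gr,Ru}, for large $i$, the manifold $M_i$ is diffeomorphic to an infranilmanifold whose holonomy group has order bounded in terms of $h$. Thus $M_i$ is aspherical, and $\Gamma_i=\pi_1(M_i)$ is torsion-free of Hirsch length $h$. Passing to a subsequence, there are normal subgroups $\Delta_i\subset\Gamma_i$, nilpotent of class at most $h$, such that $\Gamma_i/\Delta_i$ is a fixed finite group $G$. We show that $G$ maps onto $H_\Orb$.

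By Guth~\cite{Gu}, the universal covering of a closed aspherical Riemannian $h$-manifold contains, for every $R>0$, a ball of radius $R$ and volume at least $c(h)R^h$, where $c(h)>0$. If $\rho$ bounds the diameters of the $M_i$, then every ball of radius $R+\rho$ in $\widetilde M_i$ has at least this volume. By Cheeger--Gromov compactness, a subsequence of the pointed manifolds $\widetilde M_i$ converges to a complete flat $h$-manifold with Euclidean volume growth, that is, to $\R^h$. By \cite[Prop.~3.6]{FY}, we may assume that the groups $\Delta_i$ converge to a closed subgroup $\Delta_\infty\subset\Iso(\R^h)$, and that $\widetilde M_i/\Delta_i$ converges to $\R^h/\Delta_\infty$. The group $\Delta_\infty$ is nilpotent, since commutator identities pass to the limit. It is cocompact, since $\widetilde M_i/\Delta_i$ has diameter at most $2|G|\rho$.

A cocompact nilpotent group of isometries of $\R^h$ consists of translations. Indeed, the displacement function of a central element is invariant under the group, hence bounded, so this element is a translation. If $h>0$, the central translations span a nonzero subspace $W$, fixed pointwise by all linear parts. The claim follows by induction on $h$, applied to the action on $\R^h/W$.

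Therefore, $\R^h/\Delta_\infty$ is a flat torus $T$. Along a further subsequence, the actions of $G$ on $\widetilde M_i/\Delta_i$ converge to an isometric action on $T$, possibly not effective, with $T/G$ isometric to $\Orb$. The lifts of these isometries to the universal covering of $T$ form a crystallographic group with orbit space $\Orb$. Its group of linear parts $H_\Orb$ is a quotient of $G$.
\end{proof}

\section{Representations of symmetric groups}\label{sec:sym}
In this section, we show that modules with nonzero second cohomology on a suitable subgroup of $A_m$ are large. We refer to \cite{JK} for standard facts.

For a partition $\lambda$, let $\chi^\lambda$ be the corresponding irreducible character, and let $f^\lambda$ be its degree. The simple modules in characteristic $p$ are the modules $D^\lambda$ with $\lambda$ $p$-regular, and $D^\lambda$ is a quotient of a $\Z_p$-lattice with character $\chi^\lambda$. By the hook formula,
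\begin{equation}\label{eq:lambda}
d(m,p)=f^{\lambda(m,p)},\qquad\text{where}\quad\lambda(m,p)=\begin{cases}(m-p,\,p-2,\,1,\,1),&\text{if }2p\leq m+2,\\(p-2,\,m-p+1,\,1),&\text{if }2p\geq m+3.\end{cases}
\end{equation}

\subsection{Blocks of weight one}
Let $p\geq5$. A block of $\Z_pS_k$ of weight one has $p$ characters $\chi_0,\dots,\chi_{p-1}$. The partition $\lambda^{(j)}$ of $\chi_j$ is obtained from the $p$-core by adding a rim $p$-hook of leg length $j$. The Brauer tree is the line with these vertices, in this order. Thus, the indecomposable projective modules $P_0,\dots,P_{p-2}$ have characters $\chi_j+\chi_{j+1}$, and the simple quotient of $P_2$ has dimension $\chi_2(1)-\chi_1(1)+\chi_0(1)$. By Green~\cite{Gre}, there are lattices $\Omega_j$ with characters $\chi_j$, and exact sequences
\begin{equation}\label{eq:green}
0\longrightarrow\Omega_{j+1}\longrightarrow P_j\longrightarrow\Omega_j\longrightarrow0,\qquad0\leq j\leq p-2.
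\end{equation}
We also need the following standard consequence.

\begin{lemma}\label{lem:two}
Every lattice $\Lambda$ with character $\chi_1$ fits in an exact sequence $0\to\Lambda\to P_0\to\Lambda_0\to0$ or $0\to\Lambda_0\to P_0\to\Lambda\to0$, where $\Lambda_0$ is a lattice with character $\chi_0$.
\end{lemma}

\begin{proof}
Let $e$ be the central idempotent of $\chi_1$, and set $\Lambda'=eP_0$. Since $pe\in\Z_pS_k$, we have $p\Lambda'\subset\Omega_1\subset\Lambda'$. The lattices $\Lambda'$ and $\Omega_1$ are quotients of $P_0$ and $P_1$, so they are not isomorphic, and each has a unique maximal submodule. As $\Lambda'/p\Lambda'$ has length two, these maximal submodules are $\Omega_1$ and $p\Lambda'$. Hence, every nonzero submodule of $\Lambda'$ is of the form $p^i\Lambda'$ or $p^i\Omega_1$, and $\Lambda$ is isomorphic to one of them.
\end{proof}

\subsection{A dimension estimate}
The \emph{content} of the node in row $i$ and column $j$ of a diagram is $j-i$. We use the following case of Kleshchev's branching rule \cite{Kl}, see also \cite[Lemma~2.1]{KMT}. Suppose that $\lambda$ and $\mu$ are $p$-regular, that $\mu$ is obtained from $\lambda$ by removing one node, and that no addable node of $\lambda$ in a higher row has the same content modulo $p$. Then $D^\mu$ is a composition factor of the restriction of $D^\lambda$. Call such a removal \emph{admissible}. By iteration, $\dim D^\lambda$ is at least the number of ways to empty $\lambda$ by admissible removals.

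\begin{lemma}\label{lem:dim}
Let $m$ be sufficiently large, and let $p\in\Pm$ satisfy $2p\leq m+1$. Let $\lambda$ be a partition of $m$ with at most six rows, such that $\lambda_1\geq p-1\geq\lambda_2\geq p-3$ and $\lambda_4=1$. Set $u=m-\lambda_1-\lambda_2$. Then $\dim D^\lambda\geq10^{-5}d(m,p)$. If $u\geq3$, then $\dim D^\lambda\geq d(m,p)$.
\end{lemma}

\begin{proof}
Set $r=m-2p$ and $\delta=\lambda_1-\lambda_2$. Then
\[-1\leq r\leq p/12,\qquad 2\leq u\leq r+4,\qquad r+2\leq\delta+u\leq r+6.\]
Consider the paths from $(\lambda_1,\lambda_2)$ to $(0,0)$ in the region $x\geq y\geq0$, each step of which lowers $x$ or $y$ by one. Their number is
\[f=\binom{m-u}{\lambda_2}\frac{\delta+1}{\lambda_1+1},\qquad\text{and}\quad\lambda_1+1\leq2p.\]
Let $j=\lfloor p/2\rfloor-\delta\geq p/3$. By the reflection principle, the number of these paths that meet the line $x-y=\lfloor p/2\rfloor$ is at most
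\[\binom{m-u}{\lambda_2-j}=\binom{m-u}{\lambda_2}\prod_{i=0}^{j-1}\frac{\lambda_2-i}{\lambda_1+1+i}\leq2pf\prod_{i=0}^{j-1}\Big(1-\frac ip\Big)\leq\frac f2.\]
Thus, at least $f/2$ paths satisfy $x-y<p/2$ throughout.

Fix such a path, and remove the nodes of the first two rows as it prescribes. The path has $w\geq p/4-7$ points with $3p/4\leq x+y\leq p-7$. At these points, remove the $u$ nodes of the lower rows, from the bottom row up and from right to left. Any number of nodes may be removed at each point, so there are $\binom{w+u-1}{u}$ ways to do this. As long as $x+y\geq3p/4$, we have $y\geq p/8\geq u$, so all intermediate diagrams are partitions. They are $p$-regular, having at most six rows.

All these removals are admissible. There is nothing to check in the first row. In the second row, the two contents to be compared differ by $x-y+2$, which lies strictly between $0$ and $p$. A node in a lower row has content at least $-5$, and the addable nodes above it have larger contents, which are at most $x\leq p-7$.

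For large $m$, we have $w\geq2u+1$ and $w\geq p/5$. Hence, every factor in $\binom{w+u-1}{u}=\prod_{i=1}^u\frac{w-1+i}{i}$ is at least $3$, and the first $s=\min\{u,3\}$ factors are at least $p/15$. Since $3^u\geq u2^u$, we obtain
\[\dim D^\lambda\geq\tfrac12f\,u2^u(p/45)^s.\]
On the other hand, $\binom mp\leq8\binom m{\lambda_2}\leq8\cdot2^u\binom{m-u}{\lambda_2}$. Here, the lower and then the upper index are decreased one unit at a time, and each step costs a factor of at most $2$; for the upper index, we use $m-u\geq2\lambda_2$. Also, $(r+3)/2\leq r+2\leq u(\delta+1)$. Therefore,
\[d(m,p)\leq\binom mp\frac{p(r+3)}2\leq16p^2f\,u2^u.\]
So $\dim D^\lambda\geq d(m,p)\,(p/45)^s/(32p^2)$, which implies both claims.
\end{proof}

\subsection{Modules with nonzero second cohomology}

\begin{proposition}\label{prop:H2}
Let $m$ be sufficiently large, and let $p\in\Pm$. There is a subgroup $X\subset A_m$, of order divisible by $p$, with the following properties:
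\begin{enumerate}[\rm (i)]
\item If $D$ is a simple $\F_pA_m$-module with $H^2(X,D)\neq0$, then $\dim D\geq10^{-6}d(m,p)$;
\item If $\Lambda$ is a $\Z_pA_m$-lattice with $H^2(X,\Lambda)\neq0$, then its character has an irreducible constituent $\chi^\lambda|_{A_m}$ with $f^\lambda\geq d(m,p)$. Here, either $\lambda$ has three rows and $\lambda_1=p-2$, or $\lambda$ has four or five rows and $\lambda_2\in\{p-2,p-1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k=\min\{m,2p-1\}$, $Y=S_k\times S_{m-k}$, and $X=Y\cap A_m$. The principal block of $S_k$ has weight one, and we use the notation of \eqref{eq:green} for it, so that $\Omega_0=\Z_p$. Let $S_{m-k}$ act trivially on these modules. Since $m-k<p$, the $P_j$ are projective $\Z_pY$-modules. Hence, for every $\Z_pY$-module $U$,
\begin{equation}\label{eq:hom}
H^j(Y,U)\text{ is a quotient of }\Hom_Y(\Omega_j,U),\qquad j=1,2,3.
\end{equation}
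As $YA_m=S_m$, Mackey's formula and Shapiro's lemma give $H^2(X,U)\cong H^2(Y,\Ind_{A_m}^{S_m}U)$ for every $A_m$-module $U$. Thus, in case (i), some composition factor $D^\lambda$ of the induced module has $H^2(Y,D^\lambda)\neq0$. It satisfies
\[\dim D^\lambda\leq2\dim D\qquad\text{and}\qquad\Hom_Y(P_2,D^\lambda)\neq0.\]
In case (ii), filter the induced lattice so that the factors are lattices with irreducible characters. Some factor $\Lambda'$, with character $\chi^\lambda$, has $H^2(Y,\Lambda')\neq0$, and so $\Hom_Y(\Omega_2,\Lambda')\neq0$. It suffices to prove the assertions about this $\lambda$. Indeed, a partition of $m>25$ with at most five rows is not self-conjugate, so $\chi^\lambda|_{A_m}$ is then irreducible, and occurs in $\Lambda$ by Frobenius reciprocity.

Suppose first that $m\leq2p-2$, so that $Y=S_m$. Then $\lambda^{(1)}=(p-1,m-p+1)$ and $\lambda^{(2)}=\lambda(m,p)$. In case (ii), we have $\lambda=\lambda(m,p)$, as required. In case (i), $D^\lambda$ is the simple quotient of $P_2$. Its dimension is at least $d(m,p)/2$, because
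\[\chi_1(1)=\binom mp\frac{2p-m-1}{m-p+1}\leq\frac{d(m,p)}2.\]

Suppose now that $m\geq2p-1$. Then $\lambda^{(j)}=(p-1,p-j,1^j)$ for $j\geq1$. By Pieri's rule, $\chi_j\times1$ occurs in $\chi^\lambda|_Y$ if and only if
\begin{equation}\label{eq:pieri}
\lambda_1\geq\lambda_1^{(j)}\geq\lambda_2\geq\lambda_2^{(j)}\geq\lambda_3\geq\cdots.
\end{equation}
In case (i), a nonzero map from the projective module $P_2$ to $D^\lambda$ lifts to a lattice with character $\chi^\lambda$. So \eqref{eq:pieri} holds with $j=2$ or $j=3$, and Lemma~\ref{lem:dim} gives the claim.

In case (ii), \eqref{eq:pieri} holds with $j=2$, so $\lambda$ has the stated shape. If $m-\lambda_1-\lambda_2\geq3$, then $f^\lambda\geq\dim D^\lambda\geq d(m,p)$ by Lemma~\ref{lem:dim}. Otherwise, either $\lambda=\lambda(m,p)$, or
\[\lambda=(p+r-1,\,p-1,\,1,\,1),\qquad\text{with }r=m-2p\geq0.\]
It remains to exclude the latter. If $r=0$, this partition is a $p$-core, so $\Lambda'$ is projective and $H^2(Y,\Lambda')=0$. If $r\geq1$, it has weight one, its $p$-hook has leg length $1$, and its core is $(p-2,r,1,1)$. The first vertex of its Brauer tree is thus $\nu=(2p-2,r,1,1)$. By Lemma~\ref{lem:two}, applied to this block of $S_m$, the group $H^2(Y,\Lambda')$ is isomorphic to $H^1(Y,\Lambda_0)$ or $H^3(Y,\Lambda_0)$, for a lattice $\Lambda_0$ with character $\chi^\nu$. Both groups vanish by \eqref{eq:hom} and \eqref{eq:pieri}, since $\nu_2=r<p-3$. This contradicts the choice of $\Lambda'$.
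\end{proof}

\section{Torsion-free groups with a simple quotient}\label{sec:lower}
In this section, we bound from below the Hirsch length of the groups in Proposition~\ref{prop:onto}. The main point is that the contributions of different primes add up. We begin with an elementary lemma, related to the bounds on generators in \cite{ADPP}.

\begin{lemma}\label{lem:coinv}
Let $Q$ be a finite $p$-group, and let $\Lambda$ be a $\Z_pQ$-lattice with no nonzero fixed vectors. Then $\dim(\F_p\otimes_{\Z_pQ}\Lambda)\leq(\rk\Lambda)/(p-1)$.
\end{lemma}

\begin{proof}
The left side is subadditive in short exact sequences, so we may assume that $\Lambda\otimes\Q_p$ is irreducible. The image of $Q$ in $\Aut\Lambda$ has a central element $z$ of order $p$, which fixes no nonzero vector. Thus, $\Lambda$ is a free $\Z_p[\zeta_p]$-module of rank $(\rk\Lambda)/(p-1)$. This number is the dimension of $\Lambda/(z-1)\Lambda$ over $\F_p$.
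\end{proof}

\begin{proposition}\label{prop:structure}
Let $\Gamma$ be a finitely generated, torsion-free, virtually nilpotent group of Hirsch length $h$, which maps onto a nonabelian finite simple group $A$. Then there are a $\Q A$-module $V_0$ and integers $v_p\geq0$, with
\[h\geq\dim V_0+\sum_pv_p,\]
such that, for every prime $p\geq5$ and every subgroup $X\subset A$ of order divisible by $p$, at least one of the following holds:
\begin{enumerate}[\rm (a)]
\item There is a simple $\F_pA$-module $D$ with $H^2(X,D)\neq0$ and $v_p\geq\frac p2\dim D$;
\item There is a $\Z_pA$-lattice $\Lambda\subset V_0\otimes\Q_p$ with $H^2(X,\Lambda)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: separating the primes.} Let $\Delta\subset\Gamma$ be a nilpotent normal subgroup of finite index. Its image in $A$ is trivial. As in Feit and Tits~\cite{FT}, we pass to a minimal extension: after replacing $\Gamma$ by a subgroup containing $\Delta$, no proper subgroup of $G=\Gamma/\Delta$ maps onto $A$. Then $K=\ker(G\to A)$ lies in the Frattini subgroup of $G$, so it is nilpotent. Write $K=K_p\times K_{p'}$, where $K_p$ is the Sylow $p$-subgroup.

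The factors $L_1,\dots,L_c$ of the upper central series of $\Delta$ are $\Z G$-lattices, and $V=\bigoplus_iL_i\otimes\Q$ has dimension $h$. Let $V_0=V^K$. Let $V_p$ be the sum of the nontrivial irreducible $\Q K$-submodules of $V$ on which $K_{p'}$ acts trivially, and set $v_p=\dim V_p$. These subspaces are $G$-invariant, their sum is direct, and $V^{K_{p'}}=V_0\oplus V_p$. This gives the inequality for $h$. Now fix $p$ and $X$.

\smallskip
\emph{Step 2: an extension of $A$ by a pro-$p$ group.} Virtually polycyclic groups are good in the sense of Serre \cite[\S I.2.6]{Se}, that is, they have the same cohomology with finite coefficients as their profinite completions. Since $\Gamma$ has finite cohomological dimension, so does $\widehat\Gamma$, which is therefore torsion-free. Write $\widehat\Delta=\Delta_p\times\Delta_{p'}$. Then $\widehat\Gamma/\Delta_{p'}$ is an extension of $G$ by $\Delta_p$ with no elements of order $p$. The pro-$p$ group $\Delta_p$ has an invariant central series with factors $L_i\otimes\Z_p$.

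By the Schur--Zassenhaus theorem, $K_{p'}$ lifts to a subgroup $Y$ of $\widehat\Gamma/\Delta_{p'}$, uniquely up to conjugation by $\Delta_p$. Hence, the normalizer of $Y$ maps onto $G$. Let $E$ be the quotient of this normalizer by $Y$. It has no elements of order $p$, and it is an extension of $G/K_{p'}$ by the centralizer $B$ of $Y$ in $\Delta_p$. Intersecting with the above series, we obtain an $E$-invariant series $1=B_0\subset\dots\subset B_c=B$, whose factors are lattices contained in $(V_0\oplus V_p)\otimes\Q_p$. The kernel $R$ of $E\to A$ is a torsion-free pro-$p$ group, and $R/B\cong K_p$.

\smallskip
\emph{Step 3: a normal series of $R$.} Let $Z\supset B$ be the kernel of the action of $R$ on $V_p$, and set $Q=R/Z\subset\GL(V_p)$. Minkowski's bound for finite rational linear groups gives
\begin{equation}\label{eq:mink}
\log_p|Q|\leq\sum_{i\geq0}\Big\lfloor\frac{v_p}{p^i(p-1)}\Big\rfloor\leq\frac{p\,v_p}{(p-1)^2}\leq\frac{2v_p}p.
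\end{equation}
The group $Z$ centralizes each $B_i/B_{i-1}$, and $Z/B$ is a finite $p$-group, so $Z$ is nilpotent. Let $Z_i/B_i$ be the torsion subgroup of $Z/B_i$. It is finite, because $B/B_i$ is torsion-free and of finite index. We have $Z_0=1$ and $Z_c=Z$. The group $Z_i/Z_{i-1}$ is torsion-free, and contains $B_i/B_{i-1}$ as a central subgroup of finite index. By Schur's theorem, its commutator subgroup is finite, hence trivial. So $Z_i/Z_{i-1}$ is again an $E$-invariant lattice contained in $(V_0\oplus V_p)\otimes\Q_p$.

Intersect each of these lattices with $V_0\otimes\Q_p$, and choose an $E$-chief series of $Q$. This yields a finite series of normal subgroups of $E$, from $1$ to $R$, in which each factor is one of the following:
\begin{enumerate}[(1)]
\item an $E$-chief factor of $Q$;
\item a lattice contained in $V_p\otimes\Q_p$;
\item a lattice contained in $V_0\otimes\Q_p$.
\end{enumerate}

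\smallskip
\emph{Step 4: the first obstruction.} The inclusion $X\to A$ does not lift to $E$, since $E$ has no elements of order $p$. Lift it one step at a time along the series, until this is no longer possible. The factor $\Lambda$ at which this happens has $H^2(X,\Lambda)\neq0$, where $X$ acts through the lift already chosen. Note that the normal $p$-subgroup $Q$ acts trivially on every simple $\F_p[E/Z]$-module, so such modules are $A$-modules.

In case (1), alternative (a) holds by \eqref{eq:mink}. In case (3), alternative (b) holds. In case (2), $H^2(X,\Lambda)$ is a nonzero finite $p$-group, so $H^2(X,\Lambda/p\Lambda)\neq0$. Thus, some composition factor $D$ of the $E/Z$-module $\Lambda/p\Lambda$ has $H^2(X,D)\neq0$. It is a quotient, with trivial $Q$-action, of a sublattice of $\Lambda$. As $V_p^Q=0$, Lemma~\ref{lem:coinv} gives $\dim D\leq v_p/(p-1)$, so (a) holds.
\end{proof}

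\begin{theorem}\label{thm:lower}
A finitely generated, torsion-free, virtually nilpotent group that maps onto $A_m$ has Hirsch length at least $F(m)-C\theta^m$.
\end{theorem}

\begin{proof}
We may assume that $m$ is large. For each $p\in\Pm$, apply Proposition~\ref{prop:structure} to the subgroup $X$ of Proposition~\ref{prop:H2}. If (a) holds, then $v_p\geq\frac p2\,10^{-6}d(m,p)\geq d(m,p)$. If (b) holds, then $V_0$ has an irreducible constituent $\chi^\lambda|_{A_m}$ of degree at least $d(m,p)$, with $\lambda$ as in Proposition~\ref{prop:H2}~(ii).

Such a partition determines $p$. Namely, $p=\lambda_1+2$ if $\lambda$ has three rows, and otherwise $p$ is the odd element of $\{\lambda_2+1,\lambda_2+2\}$. Distinct partitions of $m>25$ with at most five rows are not conjugate, so they give distinct characters of $A_m$. Consequently, $\dim V_0+\sum_pv_p\geq\sum_{p\in\Pm}d(m,p)$, and the claim follows from \eqref{eq:window}.
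\end{proof}

\section{Construction of flat resolutions}\label{sec:upper}
In this section, we bound $t(H)$ from above, first for symmetric groups and then for all holonomy groups.

\subsection{Symmetric groups}

\begin{proposition}\label{prop:Sm}
$t(S_m)\leq F(m)+C\theta^m$.
\end{proposition}

\begin{proof}
We may assume that $m$ is large. For each prime $p\leq m$, we first construct a $p$-special $\Z S_p$-lattice $J$. For $p=2$, take $J=\Z$. For odd $p$, let $J=H_1(\mathcal K,\Z)$, where $\mathcal K$ is the complete graph on $p$ vertices. Since $J\otimes\Q$ is the kernel of the boundary map $\wedge^2\Q^p\to\Q^p$, its character is $\chi^{(p-2,1,1)}$. The lifts of the elements of $S_p$ to the universal abelian covering of $\mathcal K$ form an extension of $S_p$ by $J$. A $p$-cycle $g$ acts freely on $\mathcal K$, so the preimage of $\langle g\rangle$ in this extension is $\Phi/[\Psi,\Psi]$, where $\Phi=\pi_1(\mathcal K/\langle g\rangle)$ and $\Psi=\pi_1(\mathcal K)$. As $\Phi$ is free, the map $\Phi/[\Psi,\Psi]\to\langle g\rangle$ factors through $\Z$, and hence does not split. Thus, $J$ is $p$-special.

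Let $U=\Ind_{S_p\times S_{m-p}}^{S_m}J$, where $S_{m-p}$ acts trivially, and inflate the class of $J$ to $S_p\times S_{m-p}$. Every subgroup of order $p$ in $S_m$ is conjugate to a subgroup of $S_p\times S_{m-p}$ that projects injectively to $S_p$. So $U$ is $p$-special. Its rank is at most $m^2\binom mp$, and by \eqref{eq:tail} the primes $p\notin\Pm$ contribute $O(\theta^m)$ to \eqref{eq:special}.

For $p\in\Pm$, we keep only the part of $U$ in the principal $p$-block. Let $e\in\Q S_m$ be the idempotent of this block, and choose an integer $b$ prime to $p$ with $be\in\Z S_m$. A central element of $\Z S_m$ acts on cohomology by its augmentation. Hence, the composite $U\to beU\subset U$ induces multiplication by $b$ on $H^2(S_m,U)$, and $beU$ is also $p$-special.

By Pieri's rule, the constituents of $U$, each with multiplicity one, are labeled by the partitions
\[\lambda=(\lambda_1,j,1,\epsilon),\qquad\lambda_1\geq p-2\geq j\geq1,\quad\epsilon\in\{0,1\}.\]
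Such a partition has the same $p$-core as $(m)$ exactly when the multisets $\{\lambda_1+3,j+2,2,\epsilon\}$ and $\{m+3,2,1,0\}$ agree modulo $p$. This forces either $(j,\epsilon)=(p-2,1)$ or $j\equiv m+1\pmod p$. The first possibility requires $2p\leq m+2$, and then gives $\lambda(m,p)$. For the second, there are three cases:
\begin{itemize}
\item if $2p\geq m+3$, then $j=m-p+1$, and $\lambda_1\geq p-2$ forces $\epsilon=0$, so $\lambda=\lambda(m,p)$;
\item if $2p\in\{m+1,m+2\}$, there is no such $j$;
\item if $2p\leq m$, then $j=m-2p+1\leq m/25+1$, which gives at most two constituents, each of degree at most $m^2\binom mj$.
\end{itemize}
By \eqref{eq:tail}, $\rk(beU)\leq d(m,p)+O(\theta^m/m)$ in all cases. The claim follows from \eqref{eq:special}.
\end{proof}

\subsection{Primitive groups}
A finite subgroup of $\GL(n,\Q)$ is \emph{primitive} if it is irreducible and does not permute the summands of any nontrivial direct sum decomposition of $\Q^n$. The next proof follows the usual analysis of such groups through the generalized Fitting subgroup, as in Collins~\cite{Co}.

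\begin{lemma}\label{lem:prim}
Let $H\subset\GL(n,\Q)$ be finite and primitive. Then $H$ has a normal subgroup $B\cong A_{m_1}\times\dots\times A_{m_l}$, with $l\geq0$, $m_i\geq7$, and $\prod_i(m_i-1)\leq n$, such that $t(H)\leq\sum_it(S_{m_i})+e^{C\log^2(2n)}$.
\end{lemma}

\begin{proof}
By Clifford's theorem, $\Q^n$ is isotypic for every normal subgroup of $H$. The complex constituents of such a subgroup are thus Galois conjugate, and each of them is faithful. In particular, a maximal abelian normal subgroup $Z$ is cyclic, with $\varphi(|Z|)\leq n$, where $\varphi$ is Euler's function. So $|Z|\leq2n^2$, and the centralizer $H_1$ of $Z$ has index at most $n$ in $H$.

By maximality, every abelian characteristic subgroup of $H_1$ lies in $Z$. It follows that the Fitting subgroup $U$ of $H_1$ has center $Z$. It also has class at most $2$, because in a nilpotent group of class $c\geq3$ the $(c-1)$-st term of the lower central series is abelian and not central. Let $E_1,\dots,E_s$ be the components of $H_1$. The generalized Fitting subgroup $UE_1\cdots E_s$ contains its centralizer in $H_1$, which is therefore $Z$. Hence,
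\begin{equation}\label{eq:order}
|H|\leq n\,|Z|\,|\Aut U|\,s!\prod_{i=1}^s|\Aut E_i|.
\end{equation}
The central product $UE_1\cdots E_s$ has a faithful irreducible complex representation of degree at most $n$. This is a tensor product of faithful irreducible representations of the factors, of degrees $e_0,e_1,\dots,e_s$, with $e_i\geq2$ for $i\geq1$. Thus, $s\leq\log_2n$. Moreover, $[U:Z]=e_0^2$ by \cite[Thm.~2.31]{Is}, so $|U|\leq2n^4$ and $|\Aut U|\leq|U|^{\log_2|U|}\leq e^{C\log^2(2n)}$.

Let $B$ be the product of the components isomorphic to some $A_m$ with $m\geq7$. For these, $e_i\geq m-1$ and $|\Aut E_i|=2|E_i|$. For every other component, we claim that
\[|\Aut E_i|\leq\big|\Aut\big(E_i/Z(E_i)\big)\big|\leq e^{C\log^2e_i}.\]
By the classification of finite simple groups, apart from finitely many groups there are two cases. A double cover of $A_m$ has $e_i\geq2^{(m-4)/2}$, by Schur~\cite{Sc}, and $m!$ automorphisms. A group of Lie type of rank $\ell$ over $\F_q$ has $e_i\geq q^{\ell/C}$, by Landazuri and Seitz~\cite{LS}, and at most $q^{C\ell^2}$ automorphisms. This proves the claim. Since $\sum_i\log^2e_i\leq\log^2n$, it follows from \eqref{eq:order} that $[H:B]\leq e^{C\log^2(2n)}$.

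As $B$ has trivial center, $H$ embeds in $\Aut B\times H/B$. Finally, $\Aut B$ is a product of groups $S_m\wr S_{l_m}$, where $l_m\leq\log_2n$ is the number of factors $A_m$ in $B$. The bound on $t(H)$ now follows from Lemma~\ref{lem:t}.
\end{proof}

\subsection{Arbitrary holonomy groups}
Let $q(n)=e^{C\log^2(2n)}$, with the constant of Lemma~\ref{lem:prim}.

\begin{proposition}\label{prop:general}
Let $H\subset\GL(n,\Q)$ be finite. There is a list of integers $7\leq m_1,\dots,m_l\leq n+1$, with $0\leq l\leq n-1$, such that each $A_{m_i}$ is a section of $H$, at most one $m_i$ exceeds $n/2+1$, and
\[t(H)\leq\sum_{i=1}^lt(S_{m_i})+n^2q(n).\]
\end{proposition}

\begin{proof}
We use induction on $n$, together with Lemma~\ref{lem:t}. The primitive case, which includes $n=1$, follows from Lemma~\ref{lem:prim}.

If $H$ is reducible, it embeds in a product of two of its quotients, of degrees $n'\geq n''\geq1$ with $n'+n''=n$. Concatenate their lists. All entries of the second list are at most $n''+1\leq n/2+1$, so the claim follows.

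If $H$ is irreducible and not primitive, it transitively permutes $k\geq2$ summands of dimension $n'=n/k$. Then $H$ embeds in $H'\wr S$, where $H'\subset\GL(n',\Q)$ is the group induced on a summand by its stabilizer, and $S\subset S_k$ is the induced permutation group. Both are sections of $H$, and the induction hypothesis applies to both, as $S_k\subset\GL(k-1,\Q)$. Concatenate the list of $S$ with $k$ copies of the list of $H'$, whose entries are at most $n/2+1$. The claim follows, since $k(n'-1)+k-2\leq n-1$ and $kn'^2+(k-1)^2\leq n^2$.
\end{proof}

\section{Proofs of the main results and an example}\label{sec:proofs}
In this section, we combine the above bounds, and show that the last term in Theorem~\ref{thm:C} is needed.

\begin{proof}[Proof of Theorems~\ref{thm:A} and \ref{thm:C}]
The group given by Proposition~\ref{prop:onto} has a subgroup of finite index that maps onto $A_a$. Theorem~\ref{thm:lower} gives $\Naf(\Orb)\geq F(a)-C\theta^a$. For $\Orb=\Sigma^n$, we have $a=n+1$. This proves the lower bounds.

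Now apply Propositions~\ref{prop:resolve} and \ref{prop:general} to $H_\Orb$. All $m_i$ are at most $\min\{a,n+1\}$. By Proposition~\ref{prop:Sm} and \eqref{eq:window}, $t(S_m)\leq Cm^22^m$, so the entries with $m_i\leq n/2+1$ contribute $O(1.5^n)$ in total. Hence,
\[N(\Orb)\leq t\big(S_{\min\{a,n+1\}}\big)+O(1.5^n).\]
By Proposition~\ref{prop:Sm} and the monotonicity of $t$, this is at most $F(n+1)+O(\theta^n)$. If $a\geq2n/3$, then $1.5^n\leq\theta^a$, and it is also at most $F(a)+O(\theta^a)$. Finally, the list is empty if $a<7$, while $t(S_a)\leq CF(a)$ if $a\geq7$, by Propositions~\ref{prop:Sm} and \ref{prop:F}. This gives $N(\Orb)\leq CnF(a)+n+n^2q(n)$ in all cases.
\end{proof}

Corollary~\ref{cor:B} follows from Theorem~\ref{thm:A} and Proposition~\ref{prop:F}, with $m=n+1$.

\begin{proof}[Proof of Corollary~\ref{cor:D}]
The fundamental group of such a manifold has a subgroup of index at most $2$ that maps onto $A_m$, so Theorem~\ref{thm:lower} gives the lower bound. Conversely, let $G=S_m$ or $A_m$ act freely on a torus $T$ of dimension $t(S_m)$, and on $\R^m/\Z^m$ by permuting the coordinates. The quotient of the product is a flat manifold with holonomy $G$ and dimension $m+t(S_m)$, and Proposition~\ref{prop:Sm} applies.
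\end{proof}

\begin{example}\label{exa:GL}
Let $j$ be large and $n=2^{3j}$. The simple group $A=\GL(3j,\F_2)$ permutes the $n$ vectors of $\F_2^{3j}$, and hence the coordinates of $T^n$. Set $\Orb=T^n/A$. Since $a!/2\leq|A|\leq2^{9j^2}$, we have $a=o(j^2)$ and $nF(a)=e^{o(\log^2n)}$.

By Zsigmondy's theorem, there is a prime $p\geq5$ modulo which $2$ has order $2j$. The Sylow $p$-subgroups of $A$ are cyclic. By Fong and Srinivasan~\cite{FS}, the Brauer tree of the principal block is a line that begins with the unipotent characters $\chi_0,\chi_1,\chi_2$ labeled by $(3j)$, $(2j-1,j+1)$, and $(2j-2,j+1,1)$. By the $q$-hook formula, $\chi_1(1)$ and $\chi_2(1)$ are within bounded factors of $2^{2j^2+j}$ and $2^{2j^2+3j}$. As in \eqref{eq:hom}, Green's resolution shows that every module in characteristic $p$ with nonzero $H^2(A,\cdot)$ has dimension at least $\chi_2(1)-\chi_1(1)+1\geq2^{2j^2}$. The same bound holds for lattices, by reduction modulo $p$. Propositions~\ref{prop:onto} and \ref{prop:structure}, with $X=A$, now give
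\[N(\Orb)\geq\Naf(\Orb)\geq2^{2j^2}=n^{\frac29\log_2n}.\]
\end{example}

\appendix
\section{The sum over primes}\label{app}
We use three results on primes in short intervals:
\begin{enumerate}[(I)]
\item For large $x$, there is a prime in $[x-x^{21/40},x]$, by Baker, Harman, and Pintz~\cite{BHP};
\item An interval of length $\ell\geq2$ contains at most $C\ell/\log\ell$ primes, by the Brun--Titchmarsh inequality;
\item For fixed $\eta>0$, the number of primes in $[x,x+\eta\sqrt x]$ is asymptotic to $\eta\sqrt x/\log x$, as $x\to\infty$ outside a set of real numbers of density zero, by Selberg~\cite{Sel}.
\end{enumerate}

\begin{proposition}\label{prop:F}
For $m\geq3$, we have $2^me^{-Cm^{1/20}}\leq F(m)\leq Cm^{3/2}2^m/\log m$. As $m\to\infty$ in a set of integers of density one, $F(m)\sim m^{3/2}2^{m-1}/(\sqrt{8\pi}\log m)$.
\end{proposition}

\begin{proof}
We may assume that $m$ is large. By (I), there is a prime $p$ with $0\leq m-2p\leq2m^{21/40}$. Stirling's formula gives $d(m,p)\geq\binom mp\geq2^me^{-Cm^{1/20}}$, which is the lower bound.

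Write $y=(m-2p)/\sqrt m$. We have $\binom mp\leq C2^mm^{-1/2}e^{-y^2/4}$ and $d(m,p)\leq m(|m-2p|+3)\binom mp$, so
\[d(m,p)\leq Cm2^m(1+|y|)e^{-y^2/4}.\]
By (II), each unit interval of values of $y$ corresponds to at most $C\sqrt m/\log m$ primes. Summing over these intervals gives the upper bound. It also shows that the primes with $|y|>R$ contribute at most $\varepsilon(R)\,m^{3/2}2^m/\log m$, where $\varepsilon(R)\to0$ as $R\to\infty$.

Uniformly for $|y|\leq R$, Stirling's formula gives $\binom mp\sim2^m\sqrt{2/(\pi m)}\,e^{-y^2/2}$, and hence
\[d(m,p)=m2^m\big(g(y)+o(1)\big),\qquad g(y)=\frac{\max\{y,0\}\,e^{-y^2/2}}{\sqrt{8\pi}}.\]
Fix a rational number $\eta>0$. By (III), the number of primes with $0\leq y\leq\eta$ is asymptotic to $\eta\sqrt m/(2\log m)$ as $m\to\infty$ in a set of integers of density one. Here, we may pass from real to integer parameters because moving the endpoints by $O(1)$ changes the count by $O(1)$. A diagonal argument gives a single set of density one that works for all rational $\eta$. Along this set, approximating $g$ by step functions yields
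\[F(m)\sim m2^m\,\frac{\sqrt m}{2\log m}\int_0^\infty g(y)\,\mathrm dy=\frac{m^{3/2}\,2^{m-1}}{\sqrt{8\pi}\log m}.\qedhere\]
\end{proof}

\begin{remark}\label{rem:gaps}
If there is no prime within distance $\ell$ of $m/2$, then $F(m)\leq m^32^me^{-2\ell^2/m}$. Thus, by Theorem~\ref{thm:A}, even the inequality $N(n)\geq2^n$ for all large $n$ would imply that gaps between primes near $x$ are $O(\sqrt{x\log x})$. Cram\'er's bound under the Riemann Hypothesis is $O(\sqrt x\log x)$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ADPP} A.~Adem, K.~Dekimpe, N.~Petrosyan, and B.~Putrycz, \emph{On generators of crystallographic groups and actions on flat orbifolds}, J. Group Theory 15 (2012).
\bibitem{AK} L.~Auslander and M.~Kuranishi, \emph{On the holonomy group of locally Euclidean spaces}, Ann. of Math. 65 (1957), 411--415.
\bibitem{BHP} R.~C. Baker, G.~Harman, and J.~Pintz, \emph{The difference between consecutive primes, II}, Proc. London Math. Soc. 83 (2001), 532--562.
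\bibitem{BDMP} R.~G. Bettiol, A.~Derdzinski, R.~Mossa, and P.~Piccione, \emph{Subspace foliations and collapse of closed flat manifolds}, Math. Nachr. 295 (2022); arXiv:2002.05757.
\bibitem{BDP} R.~G. Bettiol, A.~Derdzinski, and P.~Piccione, \emph{Teichm\"uller theory and collapse of flat manifolds}, Ann. Mat. Pura Appl. 197 (2018), 1247--1268; arXiv:1705.08431.
\bibitem{Ch} L.~S. Charlap, \emph{Bieberbach groups and flat manifolds}, Springer, 1986.
\bibitem{Co} M.~J. Collins, \emph{Bounds for finite primitive complex linear groups}, J. Algebra 319 (2008), 759--776.
\bibitem{FT} W.~Feit and J.~Tits, \emph{Projective representations of minimum degree of group extensions}, Canad. J. Math. 30 (1978), 1092--1102.
\bibitem{FS} P.~Fong and B.~Srinivasan, \emph{Brauer trees in $GL(n,q)$}, Math. Z. 187 (1984), 81--88.
\bibitem{FY} K.~Fukaya and T.~Yamaguchi, \emph{The fundamental groups of almost nonnegatively curved manifolds}, Ann. of Math. 136 (1992), 253--333.
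\bibitem{Gre} J.~A. Green, \emph{Walking around the Brauer tree}, J. Austral. Math. Soc. 17 (1974), 197--213.
\bibitem{Gr} M.~Gromov, \emph{Almost flat manifolds}, J. Differential Geom. 13 (1978), 231--241.
\bibitem{Gu} L.~Guth, \emph{Volumes of balls in large Riemannian manifolds}, Ann. of Math. 173 (2011), 51--76.
\bibitem{HS} G.~Hiss and A.~Szczepa\'nski, \emph{On torsion free crystallographic groups}, J. Pure Appl. Algebra 74 (1991), 39--56.
\bibitem{Is} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.
\bibitem{JK} G.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.
\bibitem{Kl} A.~Kleshchev, \emph{Branching rules for modular representations of symmetric groups, II}, J. Reine Angew. Math. 459 (1995), 163--212.
\bibitem{KMT} A.~Kleshchev, L.~Morotti, and P.~H. Tiep, \emph{Lower bounds for dimensions of irreducible representations of symmetric groups}, arXiv:1903.09853.
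\bibitem{LS} V.~Landazuri and G.~M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra 32 (1974), 418--443.
\bibitem{La} C.~Lange, \emph{Orbifolds from a metric viewpoint}, Geom. Dedicata 209 (2020), 43--57.
\bibitem{Pl} W.~Plesken, \emph{Minimal dimensions for flat manifolds with prescribed holonomy}, Math. Ann. 284 (1989), 477--486.
\bibitem{Ru} E.~A. Ruh, \emph{Almost flat manifolds}, J. Differential Geom. 17 (1982), 1--14.
\bibitem{Sc} I.~Schur, \emph{\"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. 139 (1911), 155--250.
\bibitem{Sel} A.~Selberg, \emph{On the normal density of primes in small intervals, and the difference between consecutive primes}, Arch. Math. Naturvid. 47 (1943), 87--105.
\bibitem{Se} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.
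\bibitem{Sz} A.~Szczepa\'nski, \emph{Problems on Bieberbach groups and flat manifolds}, Geom. Dedicata 120 (2006), 111--118.
\end{thebibliography}
\end{document}
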